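\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}

\title[The set chromatic number: two-point concentration]{Two-point concentration of the set chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the set chromatic number of $\G(n,p)$ is concentrated on two explicit consecutive values whenever $np\to\infty$ and $p$ is bounded away from $1$. For $p=o(1)$ it is asymptotic to $2\log_2(np)$, which closes a gap left by Dudek, Mitsche and Pra\l{}at. We also find its asymptotic value when $p\to1$ and $n(1-p)\to\infty$.
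\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let the vertices of a graph $G=(V,E)$ be coloured, not necessarily properly. A vertex \textbf{sees} a set of vertices if it has a neighbour in that set, and it sees a colour if it sees the corresponding colour class. An edge is \textbf{distinguished} if its two ends see different sets of colours. A \textbf{set colouring} is a colouring that distinguishes every edge, and the \textbf{set chromatic number} $\chi_s(G)$ is the least number of colours in such a colouring. These notions are due to Chartrand, Okamoto, Rasmussen and Zhang~\cite{CORZ}.

If a colour class is independent, then every edge meeting it is distinguished, because exactly one end of the edge sees that colour. In particular $\chi_s(G)\le\chi(G)$. In the other direction, Sereni and Yilma~\cite{SY} proved that $\chi_s(G)\ge\lceil\log_2\chi(G)\rceil+1$.

\bigskip

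We work with the \textbf{binomial random graph} $\G(n,p)$ on the vertex set $V=[n]=\{1,\dots,n\}$, whose edges are present independently with probability $p=p(n)$. Limits are taken as $n\to\infty$, and \textbf{a.a.s.}\ means with probability tending to $1$. We write $\log$ and $\lg$ for logarithms to the bases $e$ and $2$, and we set
\[
q=1-p,\qquad d=np,\qquad L=\log d .
\]
Two vertices outside a given set of size $a$ both see it or both miss it with probability
\[
s_a=q^{2a}+(1-q^a)^2 .
\]
Let $s=\min_{a\ge1}s_a$, and let $\ell$ be the largest integer with $s_\ell=s$.

The set chromatic number of $\G(n,p)$ was studied by Dudek, Mitsche and Pra\l{}at~\cite{DMP}. For constant $p$ they proved that a.a.s.\ $\chi_s\sim2\log n/\log(1/s)$. For $p=o(1)$ and $d\gg(\log n)^2(\log d)^2$ they proved that a.a.s.
\begin{equation}\label{eq:old}
2(\lg d-\lg\log n-\lg\log d)\le\chi_s(\G(n,p))\le(1+o(1))(\lg n+\lg d).
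\end{equation}
The ratio of these bounds tends to $(1+\alpha)/(2\alpha)$ when $d=n^{\alpha}$, and it is unbounded when $d=n^{o(1)}$. We know of no later improvement. Related problems, in which all pairs of vertices have to be told apart, are treated in~\cite{BMP,FMMRS}. The variant in which colours are counted with multiplicity behaves very differently; see~\cite{AA}.

\bigskip

To state our result, put
\[
K=\frac{2L}{\log(1/s)},\qquad
\lambda=\max_{0\le t\le1}\,(\ell+t)\Big(\frac{s}{s_{\ell+1}}\Big)^{tK},
\]
and define the real number $\kappa$ by
\begin{equation}\label{eq:kappa}
\tfrac12n^2p\,s^{\kappa}=\lambda KL .
\end{equation}
The left side is roughly the expected number of edges left undistinguished by $\kappa$ classes of size $\ell$. The right side is roughly the logarithm of the number of ways to choose these classes. We always have $\ell\le\lambda\le\ell+1$, and $\lambda\sim\ell$ if $p$ is constant or tends to $0$. The correction only matters when $s_\ell$ and $s_{\ell+1}$ are nearly tied.

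\begin{theorem}\label{thm:main}
Fix $\eps,\eta\in(0,1/2)$. Suppose that $np\to\infty$ and $p\le1-\eps$, and let $G\in\G(n,p)$. Then a.a.s.
\[
\lceil\kappa-\eta\rceil+1\le\chi_s(G)\le\lceil\kappa+\eta\rceil+1 .
\]
Here $\kappa=2(\log d-\log\log d)/\log(1/s)+O(1)$. More precisely:
\begin{enumerate}
\item[(i)] if $p$ is constant, then
\[
\kappa=\log_{1/s}\Big(\frac{n^2p\log(1/s)}{4\ell\log^2n}\Big)+o(1);
\]
\item[(ii)] if $p=o(1/\sqrt{\log n})$, then
\[
\kappa=2\lg\Big(\frac{np}{2\log(np)}\Big)+o(1).
\]
\end{enumerate}
\end{theorem}

Thus $\chi_s(G)$ a.a.s.\ takes one of two consecutive values, and it equals $\lceil\kappa\rceil+1$ whenever $\kappa$ stays away from the integers. For every $p=o(1)$ with $np\to\infty$ we get $\chi_s(G)\sim2\lg(np)$, which closes the gap in~\eqref{eq:old}. Since a.a.s.\ $\chi(G)\sim d/(2\log d)$ in this range~\cite{L1}, part~(ii) can also be read as
\[
\chi_s(G)=\lceil2\lg\chi(G)+o(1)\rceil+1 .
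\]

For $p\to1$ we determine the first-order term.

\begin{theorem}\label{thm:dense}
Suppose that $q\to0$ and $nq\to\infty$, and let $G\in\G(n,p)$. Then a.a.s.\ $\chi_s(G)\sim\log(nq)/q$.
\end{theorem}

As $\log(1/s)\sim2q$ when $q\to0$, the two theorems together show that a.a.s.\ $\chi_s(G)\sim2\log(npq)/\log(1/s)$ whenever $npq\to\infty$. We do not treat bounded $npq$.

\bigskip

Section~\ref{sec:prelim} collects the tools. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. As in~\cite{DMP}, all colour classes but one have size about $\ell$, but we optimise over the choice of the classes instead of fixing them in advance. For sparse graphs we use a weighted second moment, in the spirit of Achlioptas and Peres~\cite{AP}, and estimate it through its Fourier expansion (compare~\cite{WE}). The lower bound is proved in Section~\ref{sec:lower}. It sharpens the argument of~\cite{DMP}, from which we take the combination of Suen's inequality, random thinning and a union bound. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}.

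\section{Preliminaries}\label{sec:prelim}

\textbf{Chernoff's bounds} (see~\cite{JLR}) state that a sum $X$ of independent indicators with mean $\mu$ satisfies
\[
\Prob(|X-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/3}\quad(0<\delta\le1),\qquad
\Prob(X\ge y)\le(e\mu/y)^y\quad(y\ge\mu).
\]

A graph on the index set of a finite family of events $(E_i)$ is a \textbf{dependency graph} if any two disjoint subfamilies with no edge between them are independent. Write $i\sim j$ for adjacency in such a graph. \textbf{Suen's inequality}~\cite{Suen}, in the form given by Janson~\cite{Janson}, is
\begin{equation}\label{eq:suen}
\Prob(\text{no $E_i$ occurs})\le\exp(-\mu+\Delta e^{2\delta}),
\end{equation}
where $\mu=\sum_i\Prob(E_i)$, $\Delta=\sum_{\{i,j\}:i\sim j}\Prob(E_i\cap E_j)$ and $\delta=\max_i\sum_{j\sim i}\Prob(E_j)$. The \textbf{Local Lemma} (see~\cite{AS}) states that if numbers $w_i\in[0,1)$ satisfy $\Prob(E_i)\le w_i\prod_{j\sim i}(1-w_j)$ for all $i$, then with probability at least $\prod_i(1-w_i)$ no $E_i$ occurs.

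\bigskip

Until the end of Section~\ref{sec:lower} we assume the hypotheses of Theorem~\ref{thm:main}. Implicit constants may depend on $\eps$ and $\eta$.

Since $s_a=\frac12+2(q^a-\frac12)^2$, the choice of $\ell$ gives $q^\ell+q^{\ell+1}\le1\le q^{\ell-1}+q^\ell$. Hence
\[
q^{\ell+1}\le\tfrac12\le q^{\ell-1},\qquad \eps/2\le q^\ell\le\tfrac23 .
\]
It follows that $\ell=\Theta(1/p)$, $\frac12\le s\le1-\Omega(1)$ and $K=\Theta(L)$. It also follows that
\[
q^\ell=\tfrac12+O(p),\qquad p\ell=\log2+O(p),\qquad s=\tfrac12+O(p^2).
\]
Equation~\eqref{eq:kappa} can be written as $s^{-\kappa}=d^2\log(1/s)/(4p\lambda L^2)$, and the formulas for $\kappa$ in Theorem~\ref{thm:main} follow. In particular $\kappa\sim K$ and $\kappa+2\le K$.

Fix a constant $\gamma>0$ with $s^\eta\le1-4\gamma$ for all $n$, and let $a^*=\lceil2(\log L)/p\rceil$. The first lemma contains all that we need to know about $\kappa$.

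\begin{lemma}\label{lem:kappa}
\textup{(a)} If $k=\lceil\kappa+\eta\rceil$, then there are $a_1,\dots,a_k\in\{\ell,\ell+1\}$ such that
\[
\tfrac12n^2p\prod_is_{a_i}\le(1-3\gamma)L\sum_ia_i .
\]
\textup{(b)} If $k=\lceil\kappa-\eta\rceil-1$, then all integers $0\le a_1,\dots,a_k\le a^*$ satisfy
\[
\tfrac12n^2p\prod_is_{a_i}\ge(1+3\gamma)L\sum_i\max\{a_i,\ell\}.
\]
\end{lemma}

\begin{proof}
(a) Let $t$ attain the maximum defining $\lambda$. Take $\lfloor tk\rfloor$ of the $a_i$ equal to $\ell+1$ and the others equal to $\ell$. Then $\sum a_i\sim(\ell+t)K$, and by~\eqref{eq:kappa} the left side is at most
\[
s^\eta\lambda KL(s_{\ell+1}/s)^{tK}=s^\eta(\ell+t)KL .
\]

(b) We have $\frac12n^2ps^k\ge s^{-\eta}\lambda KL\ge(1+4\gamma)\lambda KL$, so it suffices to prove that
\begin{equation}\label{eq:profile}
\Big(\sum_i\max\{a_i,\ell\}\Big)\prod_i\frac{s}{s_{a_i}}\le(1+o(1))\lambda K .
\end{equation}
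Fix $\delta>0$, and call $a$ \textbf{far} if $a>\max\{\ell+1,(1+\delta)\ell\}$. In this case $a-\ell-1\ge\delta\ell/2$, and so
\[
s_a-s_{\ell+1}\ge2(q^{\ell+1}-q^a)^2\ge\tfrac12\eps^4\big(1-(2/3)^{\delta/2}\big)^2 ,
\]
which is a positive constant. If at least $\sqrt L$ of the $a_i$ are far, then the left side of~\eqref{eq:profile} is at most $Ka^*\exp(-\Omega_\delta(\sqrt L))=o(K\ell)$.

Otherwise the far $a_i$ contribute $o(K\ell)$ to the sum. Let $tK$ be the number of indices with $a_i>\ell$, so that $0\le t\le1$. Each of these indices has $s_{a_i}\ge s_{\ell+1}$. The left side of~\eqref{eq:profile} is therefore at most
\[
(1+\delta+o(1))(\ell+t)K(s/s_{\ell+1})^{tK}\le(1+\delta+o(1))\lambda K .
\]
As $\delta$ is arbitrary, \eqref{eq:profile} follows.
\end{proof}

Given disjoint sets $A_1,\dots,A_b$, the \textbf{pattern} of a vertex outside them is the set of indices $i$ for which it sees $A_i$. Two such vertices have the same pattern with probability $\sigma=\prod_is_{|A_i|}$.

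\begin{lemma}\label{lem:atom}
Let $\rho$ be the largest probability with which the pattern of a vertex takes a given value. Then $\rho\le\sqrt\sigma$. If $b\le K$ and $\sigma\le1/d$, then $\rho\le\sqrt\sigma\,d^{-\Omega(1)}$.
\end{lemma}

\begin{proof}
Let $y_i=\min\{q^{|A_i|},1-q^{|A_i|}\}$ and $\sigma_i=s_{|A_i|}\in[\frac12,1]$. Then $(1-y_i)^2=\sigma_i-y_i^2\le\sigma_ie^{-y_i^2}$, and $\log(1/\sigma_i)\le2(1-\sigma_i)\le4y_i$. By the Cauchy--Schwarz inequality,
\[
\rho^2=\prod_i(1-y_i)^2\le\sigma\exp\Big(-\frac{\log^2\sigma}{16b}\Big).
\]
Both statements follow, since $K=\Theta(L)$.
\end{proof}

Finally, we record some facts about small sets. Put $m=nd^{-5/2}$.

\begin{lemma}\label{lem:small}
A.a.s.\ $G$ has the following properties.
\begin{enumerate}
\item[(a)] Every nonempty set $U$ with $|U|\le2nd^{-20}$ spans fewer than $3|U|/2$ edges and satisfies $|U\cup N(U)|\le nd^{-8}$.
\item[(b)] Every set of at most $2m$ vertices can be ordered so that each of its vertices has at most $44$ neighbours that are adjacent to an earlier vertex.
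\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\ge3/2$ and $u\le n/d$. The probability that some $u$-set spans at least $bu$ edges is at most $[e(n/u)(ud/n)^b]^u$. The bracket is uniformly $o(1)$ if $b=3/2$ and $u\le2nd^{-20}$, and also if $b=2$ and $u\le22m$. Summing over $u$, we see that a.a.s.\ there is no such set in either range. By Markov's inequality, a.a.s.\ the squares of the degrees sum to at most $nd^3$. Then $|N(U)|\le\sqrt{|U|nd^3}$ for every $U$, and (a) follows.

Now let $u\le2m$, so that $d^2\le2(n/u)^{4/5}$. The probability that, for some $u$-set $U$, at least $10u$ other vertices each have two neighbours in $U$ is at most
\[
\binom nu\binom n{10u}\Big(\frac{u^2p^2}2\Big)^{10u}
\le\Big[\frac{en}u\Big(\frac{eud^2}{20n}\Big)^{10}\Big]^u\le\Big(\frac{eu}n\Big)^u .
\]
These bounds sum to $o(1)$. So a.a.s., for every such $U$, adding all vertices with at least two neighbours in $U$ gives a set $U^+$ of size at most $11u$, which spans fewer than $22u$ edges. Some vertex of $U$ then has at most $44$ neighbours in $U^+$. Put it last and use induction.
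\end{proof}

\section{Upper bound}\label{sec:upper}

In this section $k=\lceil\kappa+\eta\rceil$. We look for $k$ small colour classes that distinguish all edges. The remaining vertices get one further \textbf{background} colour. By passing to subsequences, it is enough to treat the two ranges of $p$ in Lemmas~\ref{lem:upperdense} and~\ref{lem:uppersparse}.

\begin{lemma}\label{lem:upperdense}
If $p\ge(\log n)^{-6}$, then a.a.s.\ $\chi_s(G)\le k+1$.
\end{lemma}

\begin{proof}
Take $a_1,\dots,a_k$ from Lemma~\ref{lem:kappa}(a), and put
\[
T=\sum_ia_i,\qquad\sigma=\prod_is_{a_i},\qquad\mu=\tfrac12n^2p\sigma\le(1-3\gamma)TL .
\]
Then $T$ and $\mu$ are $n^{o(1)}$, $pT=\Theta(\log n)$ and $\sigma=n^{-2+o(1)}$.

Fix $T$ disjoint boxes of $Q=\lfloor n/T\rfloor$ vertices each, and assign $a_i$ of them to colour $i$. A \textbf{selection} $x$ consists of one vertex from each box, and each selected vertex receives the colour of its box. Call $x$ \textbf{valid} if the ends of every edge see different subsets of $[k]$. Let $Z$ be the number of valid selections.

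Fix $x$. For a pair $e$, let $E_e$ be the event that $e$ is an edge whose ends see the same subset of $[k]$. If $e$ avoids $x$, then $\Prob(E_e)=p\sigma$. If $e$ meets $x$, then ignoring the colours of its ends gives $\Prob(E_e)\le4\sigma$. We obtain a dependency graph of maximum degree $O(Tn)$ by joining two pairs if they intersect or if both meet $x$. As $Tn\sigma=n^{-1+o(1)}$, the Local Lemma applies with $w_e=(1+n^{-1/2})\Prob(E_e)$ and yields
\begin{equation}\label{eq:first}
\Prob(x\text{ is valid})\ge e^{-\mu-o(1)} .
\end{equation}

Next, let $x,x'$ be selections that agree in $u$ boxes. Let $\phi\sigma$ be the probability that two vertices $v,v'\notin x\cup x'$ have equal patterns both for $x$ and for $x'$. Suppose that the classes $A_i$ and $A_i'$ of colour $i$ differ in $b$ boxes. The probability that $v$ sees neither class, while $v'$ sees $A_i'$ but not $A_i$, is $q^{2a_i+b}(1-q^b)=\Omega(pb)$. So colour $i$ contributes a factor of at most $s_{a_i}e^{-\Omega(pb)}$ to $\phi\sigma$. Different colours are independent, and hence
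\begin{equation}\label{eq:phi}
\phi\le\exp\big(-\Omega(p(T-u))\big).
\end{equation}

For each pair avoiding $x\cup x'$, consider the event that it is an edge whose ends have equal patterns for at least one of $x,x'$. This event has probability $p\sigma(2-\phi)$. Joining intersecting pairs gives a dependency graph with $\delta\le4n\sigma=o(1)$ and $\Delta\le4n^3\sigma\rho$. Here $\rho\le n^{-1-\Omega(1)}$ by Lemma~\ref{lem:atom}, so $\Delta=o(1)$. Suen's inequality gives
\[
\Prob(x\text{ and }x'\text{ are valid})\le e^{-2\mu+\mu\phi+o(1)} .
\]

If $u\le(1-\gamma)T$, then $\mu\phi=o(1)$ by~\eqref{eq:phi}. The proportion of pairs $(x,x')$ with $u>(1-\gamma)T$ is at most $2^TQ^{-(1-\gamma)T}$. Since $\log Q\sim L$, we conclude from~\eqref{eq:first} that
\[
\frac{\E Z^2}{(\E Z)^2}\le(1+o(1))\Big(1+2^TQ^{-(1-\gamma)T}e^{(1-3\gamma)TL}\Big)=1+o(1).
\]
By Chebyshev's inequality, a.a.s.\ $Z>0$.
\end{proof}

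\bigskip

The sparse case needs more preparation. We first choose a few \textbf{fixed} colour classes. They deal with the atypical vertices, and they separate the edges that determine what a vertex sees from the edges that still have to be distinguished. We then count the choices for the remaining \textbf{free} classes, with weights that cancel the local fluctuations.

\begin{lemma}\label{lem:uppersparse}
If $p\le(\log n)^{-6}$, then a.a.s.\ $\chi_s(G)\le k+1$.
\end{lemma}

\begin{proof}
Put
\[
j=\lceil2\lg L\rceil,\qquad J=2^j,\qquad r=k-j-3,\qquad\mu=n^2p\,2^{-k-1}.
\]
There will be $j+3$ fixed colours and $r$ free ones. As $kp^2=o(1)$, we have $2^k=\Theta(d^2/L^2)$. Hence $r=\Theta(L)$, $2^r=d^{2-o(1)}\le d^2$ and $\mu=\Theta(nL^2/d)$. Together with Lemma~\ref{lem:kappa}(a), this gives
\begin{equation}\label{eq:mu}
r\ell=o(\mu),\qquad\mu\le(1-3\gamma+o(1))\,r\ell L .
\end{equation}

We shall use the following greedy procedure. Take a \textbf{pool} of $6\ell$ vertices with no exposed pair inside it. Scan the pool, accept each vertex that has no neighbour among those already accepted, and stop when $\ell$ vertices have been accepted. Each scanned vertex is accepted with conditional probability at least $q^\ell\ge1/3$. So with probability $1-e^{-\Omega(\ell)}$ we obtain an independent set of size $\ell$, having exposed only pairs that meet it.

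\medskip
\noindent\textbf{Step 1: cells.}
Find independent $\ell$-sets $A_1,\dots,A_j$ in disjoint pools. They are the first $j$ fixed classes. Let $A$ be their union, and expose all pairs meeting $A$. Partition $V\setminus A$ into $J$ \textbf{cells} according to the pattern with respect to $A_1,\dots,A_j$. The pools contain $O(jn/d)$ vertices, and any other vertex falls into a given cell with probability $(1+O(jp))/J$. By Chernoff's bound, a.a.s.\ the size of every cell is within a factor $1\pm L^{-3}$ of $n/J$. We condition on such an outcome for the rest of the proof. No pair inside $V\setminus A$ has been exposed.

Since $r=o(J)$, we may name $r+1$ of the cells $R_0,R_1,\dots,R_r$. The other cells are called \textbf{ordinary}. Let $R=R_1\cup\dots\cup R_r$. The class of the $i$th free colour will be a subset of $R_i$.

\medskip
\noindent\textbf{Step 2: atypical vertices.}
Expose all pairs that join a vertex of $R$ to a vertex of a different cell, and let $\Gamma$ be the graph formed by the edges found. Call $v\in V\setminus A$ \textbf{atypical} if its degree in $\Gamma$ exceeds $2d$, or if for some $i\in[r]$ with $v\notin R_i$ its number of neighbours in $R_i$ differs from $d/J$ by more than $d/(JL)$. By Chernoff's bound this has probability at most $d^{-21}$. So a.a.s.\ the set $X_0$ of atypical vertices has size at most $nd^{-20}$.

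We enlarge $X_0$ by a closure operation of the kind used by \L{}uczak~\cite{L2}. As long as some outside vertex has at least three $\Gamma$-neighbours in the current set, add it. Let $X$ be the final set. If $X_0\ne\emptyset$ and $|X_0|$ vertices were added, we would have $2|X_0|$ vertices spanning at least $3|X_0|$ edges. Hence a.a.s.\ $|X|\le2nd^{-20}$, by Lemma~\ref{lem:small}(a). Every $v\notin A\cup X$ has $\Gamma$-degree at most $2d$, and it has $(1+o(1))d/J$ neighbours in $R_i\setminus X$ for each $i\in[r]$ with $v\notin R_i$.

Expose all pairs meeting $X$, and let $Y=X\cup N(X)$. By Lemma~\ref{lem:small}(a), a.a.s.\ $|Y|\le nd^{-8}$ and $G[X]$ is $2$-degenerate. So $X$ splits into three independent sets $X_1,X_2,X_3$.

\medskip
\noindent\textbf{Step 3: three more fixed colours.}
Find independent $\ell$-sets $B_1,B_2,B_3$ in disjoint pools inside $R_0\setminus Y$. Let $B$ be their union, and expose all pairs meeting $B$. The independent sets $X_i\cup B_i$, $i=1,2,3$, are the last three fixed classes.

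For $v\notin X$ in an ordinary cell, let $\psi(v)\subseteq[3]$ be its pattern with respect to $B_1,B_2,B_3$. The pairs that determine $\psi(v)$ had not been exposed before. For $v\in X$ in an ordinary cell, sample $\psi(v)$ independently from the same distribution. If the construction has failed earlier, do this for all vertices of ordinary cells. In this way the $\psi(v)$ are independent and identically distributed, and the family $\psi$ is independent of $\Gamma$.

Split each ordinary cell into eight \textbf{blocks} according to $\psi$, and regard each of $R_0,\dots,R_r$ as a single block. Let $\cQ$ be the set of pairs that lie inside a block. The cells $R_0,\dots,R_r$ contain only $O(rn^2/J^2)=o(n^2/J)$ of these pairs. Thus a.a.s.\ $|\cQ|\sim n^2/(16J)$, that is,
\begin{equation}\label{eq:Q}
p\,|\cQ|\,2^{-r}\sim\mu .
\end{equation}

Let $W=V\setminus(A\cup B\cup X)$, and let $\cP$ be the set of pairs in $W$ whose ends see the same fixed colours. Since the fixed classes are independent, every edge outside $\cP$ is already distinguished. Each pair in $\cP$ lies inside a cell and is still unexposed. Moreover, each pair in $\cP$ that avoids $Y$ belongs to $\cQ$.

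Lemma~\ref{lem:small} is used only to show that certain events determined by the exposed pairs hold a.a.s., namely the properties of $X$ and $Y$ above and property~(b) for the graph $\Gamma$. Conditioning on these events does not affect the pairs in $\cP$.

\medskip
\noindent\textbf{Step 4: a weighted count.}
Let $x$ be a random subset of $R$ that contains each vertex independently with probability $\theta=\ell J/n=d^{-1+o(1)}$. We write $\Prob_x$ and $\E_x$ when only $x$ is random. The $i$th free class is $(x\cap R_i)\setminus X$. For $v\in V\setminus A$, define
\begin{align*}
C_x(v)&=\{i\in[r]:v\notin R_i\text{ and $v$ sees }(x\cap R_i)\setminus X\},\\
C_x^*(v)&=\{i\in[r]:v\notin R_i\text{ and $v$ sees }x\cap R_i\}.
\end{align*}
Both sets are determined by $x$ and $\Gamma$, and they coincide if $v\notin Y$. It suffices to find $x$ such that $C_x(u)\ne C_x(v)$ for every edge $uv\in\cP$.

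For $v\in W$, let $\nu_v$ be the distribution of $C_x(v)$ under $\Prob_x$. The events $i\in C_x(v)$ are independent. Since $\theta d/J\to\log2$, each of them with $v\notin R_i$ has probability $\frac12+o(1)$. Hence $\nu_v(\omega)\le d^{-2+o(1)}$ for all $\omega\subseteq[r]$.

For $e=uv\in\cP$, put
\[
\zeta=\sum_{\omega\subseteq[r]}\frac{\nu_u(\omega)\nu_v(\omega)}{1-\nu_u(\omega)-\nu_v(\omega)},\qquad
w_\omega=\frac1{(1+\zeta)(1-\nu_u(\omega)-\nu_v(\omega))},
\]
and
\[
h_e(x)=-\sum_{\omega\subseteq[r]}w_\omega\big(\one[C_x(u)=\omega]-\nu_u(\omega)\big)\big(\one[C_x(v)=\omega]-\nu_v(\omega)\big).
\]
Note that $\zeta\le d^{-2+o(1)}$ and $w_\omega=1+o(1)$. If $C_x(u)=C_x(v)$, then $-h_e(x)=1/(1+\zeta)+\zeta/(1+\zeta)=1$. If $C_x(u)=\omega$ and $C_x(v)=\omega'\ne\omega$, then $h_e(x)=w_\omega\nu_v(\omega)+w_{\omega'}\nu_u(\omega')-\zeta/(1+\zeta)$. So, with $\beta=d^{-1.9}$,
\begin{equation}\label{eq:h}
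h_e(x)=-1\ \text{ if }C_x(u)=C_x(v),\qquad|h_e(x)|\le\beta\ \text{ otherwise}.
\end{equation}

Let $y=n\beta+\log^2n$, and note that $py=o(1)$. Call $x$ \textbf{balanced} if $\big||x\cap R_i|-\ell\big|\le\ell/L^2$ for all $i\in[r]$. Call $x$ \textbf{good} if it is balanced and $C_x^*$ takes no value at more than $y$ vertices. Let $g(x)$ be the indicator that $x$ is good, and let $G_e$ be the indicator that $e$ is an edge. Define
\[
Z=\E_x\Big[g(x)\prod_{e\in\cP}\Big(1+h_e(x)\,\frac{G_e-p}q\Big)\Big].
\]
By~\eqref{eq:h}, the product vanishes whenever some edge $uv\in\cP$ has $C_x(u)=C_x(v)$. It is therefore enough to show that a.a.s.\ $Z\ne0$.

For $F\subseteq\cP$, write $h_F=\prod_{e\in F}h_e$ and $\widehat Z(F)=\E_x[g\,h_F]$. Conditionally on everything revealed in Steps 1--3, the variables $(G_e-p)/q$, $e\in\cP$, are independent with mean $0$ and variance $p/q$. So the conditional mean and variance of $Z$ are
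\begin{equation}\label{eq:var}
\E Z=\Prob_x(x\text{ is good}),\qquad
\operatorname{Var}Z=\sum_{\emptyset\ne F\subseteq\cP}(p/q)^{|F|}\,\widehat Z(F)^2 .
\end{equation}
The first claim below controls the large sets $F$, and the second controls the small ones.

For $x,x'\subseteq R$, let $M(x,x')$ be the number of pairs $uv\in\cQ$ with $C^*_x(u)=C^*_x(v)$ and $C^*_{x'}(u)=C^*_{x'}(v)$. Let $z=1+\gamma$, let $x'$ be an independent copy of $x$, and put
\[
\Phi=\E_{x,x'}\Big[g(x)g(x')\exp\Big(\frac{zp}q\,M(x,x')\Big)\Big].
\]
This is a function of $\Gamma$ and $\psi$ only.

\medskip
\noindent\textbf{Claim 1.} Fix any $\psi$ satisfying~\eqref{eq:Q}, and let $\E_\Gamma$ denote expectation over $\Gamma$. Then
\[
\E_\Gamma\,\Prob_x(x\text{ is not good})\le e^{-\Omega(y)}
\qquad\text{and}\qquad
\E_\Gamma\Phi\le\exp(nd^{-2.9})+o(1).
\]

\noindent\textit{Proof of Claim 1.}
Fix balanced sets $x,x'$. Put $I=x\cup x'$, $t_i=|x\cap x'\cap R_i|/\ell$ and $t=\frac1r\sum_it_i$. For $v\in V\setminus A$, define a set of indices $D(v)\subseteq[r]$ as follows. If $v\notin I$, then $D(v)=\{i:v\notin R_i\}$. If $v\in I\cap R_i$, then $D(v)=\{i+1,\dots,i+\lfloor(r-1)/2\rfloor\}$, taken modulo $r$. Let
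\[
\tau(v)=\big(C_x^*(v)\cap D(v),\ C_{x'}^*(v)\cap D(v)\big).
\]
By the choice of the sets $D(v)$, the variables $\tau(v)$ depend on disjoint sets of pairs. So they are independent. Those with $v\notin I$ are also independent of $\Gamma[I]$.

Let $i\in D(v)$. The vertex $v$ misses each of $x\cap R_i$ and $x'\cap R_i$ with probability $\frac12+O(L^{-2})$, and it misses both with probability $2^{t_i-2}+O(L^{-2})$. Since $2^{t_i-2}\ge\frac14$, each of the four possible outcomes has probability at most $(1+O(L^{-2}))2^{t_i-2}$. As $r=O(L)$, the largest probability $\rho_v$ of a value of $\tau(v)$ satisfies
\begin{equation}\label{eq:rho}
\rho_v\le(1+o(1))\prod_{i\in D(v)}2^{t_i-2}\le(1+o(1))\,2^{rt-2|D(v)|}.
\end{equation}

First take $x'=x$. The first inequality in~\eqref{eq:rho} gives $\rho_v=O(2^{-|D(v)|})$. The number of vertices at which $C_x^*$ takes a given value is thus at most a sum of independent indicators with mean
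\[
O(n2^{-r}+r\ell2^{-r/2})=nd^{-2+o(1)}=o(y).
\]
It exceeds $y$ with probability at most $e^{-y}$, and there are only $2^r\le n^2$ values. Also, $x$ fails to be balanced with probability at most $2r\exp(-\Omega(\ell/L^4))$, and $\ell/L^4=\Omega(y)$. This proves the first inequality of the claim.

Return to general balanced $x,x'$, and order $V\setminus A$ so that $I$ comes first. Let $b_v$ be the number of earlier vertices in the block of $v$. Let $M_v$ be the number of those that agree with $v$ in both $C_x^*$ and $C_{x'}^*$. Let $M_v'\ge M_v$ be the number of those that do so on the indices in $D(v)$. Then $M(x,x')=\sum_vM_v$. If $x$ is good, then $pM_v\le py=o(1)$ for all $v$. Hence, for some deterministic $z'=z+o(1)$,
\[
g(x)g(x')\exp\Big(\frac{zp}qM(x,x')\Big)\le\prod_v(1+z'pM_v').
\]

Reveal the $\tau(v)$ for $v\in I$ in order, then the rest of $\Gamma[I]$, and then the remaining $\tau(v)$ in order. If $u$ precedes $v$ in the same block, then $C_x^*(u)\cap D(v)$ and $C_{x'}^*(u)\cap D(v)$ are known before $\tau(v)$ is revealed. So the conditional expectation of $M_v'$ is at most $b_v\rho_v$, and the product has expectation at most $\exp(z'p\sum_vb_v\rho_v)$.

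We have $|D(v)|=r$ for $v\notin R$, and $|D(v)|=r-1$ for $v\in R\setminus I$. The pairs inside $R$ form an $o(1)$ fraction of $\cQ$. Each of the $O(r\ell)$ vertices of $I$ has $b_v=O(\ell)$ and $|D(v)|\ge r/2-1$. So~\eqref{eq:mu}, \eqref{eq:Q} and~\eqref{eq:rho} give
\[
p\sum_vb_v\rho_v\le\Big((1+o(1))p|\cQ|2^{-r}+O(pr\ell^2)\Big)2^{-r(1-t)}=(1+o(1))\mu\,2^{-r(1-t)} .
\]
Consequently
\begin{equation}\label{eq:pair}
\E_\Gamma\Big[g(x)g(x')\exp\Big(\frac{zp}qM(x,x')\Big)\Big]\le\exp\big((z+o(1))\mu\,2^{-r(1-t)}\big).
\end{equation}

It remains to average over $x$ and $x'$. If $t\le1/100$, then the exponent in~\eqref{eq:pair} is at most $nd^{-2.98+o(1)}\le nd^{-2.9}$. Otherwise $1/100<t\le1+L^{-2}$. By convexity $2^{-r(1-t)}\le t$ on $[1/100,1]$, so $2^{-r(1-t)}\le(1+o(1))t$ in the whole range. Writing $u=|x\cap x'|=tr\ell$, we see from~\eqref{eq:mu} that the exponent is at most $(1-2\gamma+o(1))uL$. On the other hand, for $u\ge r\ell/100$,
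\[
\Prob_{x,x'}(|x\cap x'|=u)\le(e|R|\theta^2/u)^u\le(300\,\theta)^u=d^{-(1-o(1))u}.
\]
So the pairs with $t>1/100$ contribute at most $\sum_{u\ge1}d^{-\gamma u}=o(1)$ to $\E_\Gamma\Phi$. \hfill$\square$

\medskip
\noindent\textbf{Claim 2.} A.a.s.\ the outcome of Steps 1--3 satisfies
\[
\sum_{F\subseteq\cP,\ 1\le|F|\le m}(p/q)^{|F|}\,(\E_xh_F)^2=o(1).
\]

\noindent\textit{Proof of Claim 2.}
Regard $F$ as a graph without isolated vertices. Let $U$ be its vertex set and $u=|U|\le2m$.

We first bound $|\E_xh_F|$. Order any subset $U'\subseteq U$ as in Lemma~\ref{lem:small}(b), applied to $\Gamma$. For $v\in U'$, condition on $x$ inside the $\Gamma$-neighbourhoods of the earlier vertices. At least $r-45$ of the events $i\in C_x(v)$ are unaffected and have probability $\frac12+o(1)$. Therefore $C_x$ takes any prescribed values on $U'$ with probability at most $d^{-(2-o(1))|U'|}$.

Now consider a forest in $F$ with $f$ edges, no isolated vertices and $b\le f$ components. The probability that $C_x$ is constant on each of its components is at most
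\[
2^{rb}d^{-(2-o(1))(f+b)}\le\beta^f .
\]
Let $F_0$ be a maximal forest in $F$; it has at least $u/2$ edges. Using~\eqref{eq:h} and expanding the product, we get
\begin{equation}\label{eq:hF}
|\E_xh_F|\le\E_x\prod_{vv'\in F_0}\big(\one[C_x(v)=C_x(v')]+\beta\big)\le(2\beta)^{u/2}.
\end{equation}

Next we use the cancellation in the weights. Call two vertices of $W$ \textbf{linked} if they have a common $\Gamma$-neighbour outside $X$. Each vertex is linked to at most $4d^2$ others. Suppose that $F$ has a leaf $v$ that is linked to no other vertex of $U$. Then $C_x(v)$ is independent of the values of $C_x$ on $U\setminus\{v\}$. By its definition, the weight of the edge at $v$ has mean zero given those values. Hence $\E_xh_F=0$.

So suppose that $\E_xh_F\ne0$, and let $c\le u/2$ be the number of components of $F$ that are trees. At least $2c$ vertices of $U$ are linked to another vertex of $U$. Two-colour a spanning forest of the links among these vertices and take the larger side. This gives $c$ vertices of $U$, each linked to one of the other $u-c$. Since $u^a/a!\le e^u$ for all $a$, the number of choices for $U$ is at most
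\[
\binom n{u-c}\frac{(4d^2u)^c}{c!}\le(n/u)^{u-c}(4d^2)^ce^{2u}.
\]
The graph $F$ has at least $u-c$ edges. As $p/q\le2p$ and $2pu\le1$, the sum of $(p/q)^{|F|}$ over all such graphs on $U$ is at most
\[
\sum_{f\ge u-c}\frac{(2pu^2)^f}{f!}\le(2pu)^{u-c}e^u .
\]
By~\eqref{eq:hF}, the total contribution of given $u$ and $c$ is at most
\[
e^{3u}(2d)^{u-c}(4d^2)^c(2\beta)^u=(4e^3d\beta)^u(2d)^c\le\big(O(d^{-0.4})\big)^u .
\]
Summing over $0\le c\le u/2$ and $u\ge2$ gives $o(1)$. \hfill$\square$

\medskip
\noindent\textbf{Step 5: conclusion.}
By Claim 1 and Markov's inequality, a.a.s.\ $\Prob_x(x\text{ is not good})\le e^{-\Omega(y)}$. In particular $\E Z=1-o(1)$ in~\eqref{eq:var}.

Let $x$ and $x'$ be good. At most $n|Y|$ pairs of $\cP$ meet $Y$. Among the others, at most $ny$ have equal values of $C_x$, at most $ny$ have equal values of $C_{x'}$, and at most $M(x,x')$ have both properties. So~\eqref{eq:h} gives
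\[
\sum_{e\in\cP}|h_e(x)h_e(x')|\le M(x,x')+2\beta ny+\beta^2n^2+n|Y| .
\]
It follows that
\begin{align}
\sum_{F\subseteq\cP}(zp/q)^{|F|}\,\widehat Z(F)^2
&=\E_{x,x'}\Big[g(x)g(x')\prod_{e\in\cP}\Big(1+\frac{zp}qh_e(x)h_e(x')\Big)\Big]\notag\\
&\le\Phi\,\exp\big(O(nd^{-2.8}+d^{-0.9}\log^2n)\big).\label{eq:gen}
\end{align}

Suppose first that $d\ge n^{0.38}$. By Claim 1, the nonnegative variable $\Phi-\Prob_x(x\text{ is good})^2$ has expectation $o(1)$. So a.a.s.\ $\Phi\le1+o(1)$, and the right side of~\eqref{eq:gen} is at most $1+o(1)$. The term $F=\emptyset$ on the left equals $1-o(1)$. Hence $\operatorname{Var}Z=o(1)$.

Suppose now that $d<n^{0.38}$, so that $m\ge n^{0.05}$. By Claim 1 and Markov's inequality, the right side of~\eqref{eq:gen} is a.a.s.\ at most $e^{o(m)}$. The sets with $|F|>m$ therefore contribute at most $z^{-m}e^{o(m)}=o(1)$ to $\operatorname{Var}Z$. For the other sets we use $|h_F|\le1$, which gives
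\[
\widehat Z(F)^2\le2(\E_xh_F)^2+2\,\Prob_x(x\text{ is not good})^2\le2(\E_xh_F)^2+e^{-\Omega(y)} .
\]
The first terms contribute $o(1)$ by Claim 2. So do the second terms, because
\[
\sum_{|F|\le m}(p/q)^{|F|}\le(end/m)^m=e^{O(mL)}\qquad\text{and}\qquad mL=o(y).
\]

In both cases, a.a.s.\ $Z$ has conditional mean $1-o(1)$ and conditional variance $o(1)$. By Chebyshev's inequality, a.a.s.\ $Z\ne0$. This gives a set colouring with $j+3+r+1=k+1$ colours.
\end{proof}

\section{Lower bound}\label{sec:lower}

The next lemma completes the proof of Theorem~\ref{thm:main}. To keep the union bound small, we record only $a^*$ vertices of each large colour class.

\begin{lemma}\label{lem:lower}
Let $k=\lceil\kappa-\eta\rceil-1$. Then a.a.s.\ $G$ has no set colouring with at most $k+1$ colours.
\end{lemma}

\begin{proof}
A \textbf{system} is a sequence of disjoint, possibly empty, sets $A_0,A_1,\dots,A_k$ with $|A_0|=a^*$ and $a_i:=|A_i|\le a^*$ for all $i$. The sets of size $a^*$ are called \textbf{full}. A \textbf{witness} for the system is an edge avoiding $\bigcup_iA_i$ whose ends both see every full set and see the same non-full sets.

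Consider a colouring with colours $0,1,\dots,k$. Since $(k+1)a^*=o(n)$, some class has at least $a^*$ vertices, and we may assume that it is class $0$. Shrink each class with more than $a^*$ vertices to a subset of size $a^*$. This gives a system, and the ends of any witness for it see the same colours. It therefore suffices to show that a.a.s.\ every system has a witness.

Fix a system. Let $\sigma$ be the product of $s_{a_i}$ over its non-full sets, and let $\rho$ be as in Lemma~\ref{lem:atom} for these sets. Put
\[
H=L\sum_{i=1}^k\max\{a_i,\ell\}=nd^{-1+o(1)} .
\]
As $q^{a^*}\le L^{-2}$ and $k=O(L)$, a vertex outside the system sees all full sets with probability $1-o(1)$. So a pair avoiding the system is a witness with probability $(1-o(1))p\sigma$. Since $\sigma\ge\prod_{i=1}^ks_{a_i}$, Lemma~\ref{lem:kappa}(b) shows that the expected number of witnesses is at least $\mu:=(1+2\gamma)H$.

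Mark each pair independently with probability $\xi\le1$, chosen so that the expected number of marked witnesses is exactly $\mu$. Then $\xi\sigma=d^{-2+o(1)}$. We apply Suen's inequality to the events that a pair is a marked witness, joining pairs that intersect. We have
\[
\delta\le2d\xi\sigma=o(1),\qquad\Delta\le\mu\cdot2d\xi\rho .
\]
If $\sigma\le1/d$, then Lemma~\ref{lem:atom} gives $\xi\rho\le\sqrt{\xi\sigma}\,d^{-\Omega(1)}=d^{-1-\Omega(1)}$. If $\sigma>1/d$, then $\xi\le d^{-1+o(1)}$, and $\xi\rho\le\sqrt\xi\sqrt{\xi\sigma}\le d^{-3/2+o(1)}$. In both cases $\Delta=o(\mu)$. By~\eqref{eq:suen}, the system has no witness with probability at most
\[
\exp\big(-(1+2\gamma-o(1))H\big).
\]

For $a\le a^*$ we have
\[
\binom na\le(en/\ell)^{\max\{a,\ell\}}=\exp\big((1+o(1))L\max\{a,\ell\}\big).
\]
Also $La^*=o(H)$. Hence there are at most $e^{(1+o(1))H}$ systems with given sizes $a_1,\dots,a_k$. Finally, $H\ge k\ell L$ and $\log(a^*+1)=o(\ell L)$. So the probability that some system has no witness is at most $(a^*+1)^ke^{-\gamma k\ell L}=o(1)$.
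\end{proof}

\section{Very dense graphs}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $D=nq$ and fix $\eta\in(0,1)$.

For the upper bound, fix a set $I$ of $k=\lceil(1+\eta)(\log D)/q\rceil=o(n)$ vertices. Let $U$ be the set of vertices outside $I$ that have the same neighbourhood in $I$ as some other vertex outside $I$. Treating separately the vertices adjacent to all of $I$, we get
\begin{align*}
\E|U|&\le np^k+n^2\big((p^2+q^2)^k-p^{2k}\big)\\
&\le np^k+kD^2(1-2pq)^{k-1}\le D^{-\eta}/q+kD^{-2\eta+o(1)}=o(k).
\end{align*}
Give each vertex of $I\cup U$ a colour of its own, and give all other vertices one further colour. Edges meeting $I\cup U$ are distinguished because singleton classes are independent. All other edges are distinguished by the colours on $I$. So a.a.s.\ $\chi_s(G)\le(1+o(1))k$.

For the lower bound, let $k=\lfloor(1-\eta)(\log D)/q\rfloor$ and $w=\lceil D^{\eta/2}/q\rceil$. The number of common neighbours of a given $k$-set is binomial with mean $(n-k)p^k=D^{\eta+o(1)}/q$. There are at most $(eD)^k=\exp(O((\log D)^2/q))$ such sets. By Chernoff's bound, a.a.s.\ each of them has at least $w$ common neighbours. The expected number of independent sets of size $w$ is at most $(eDq^{(w-1)/2})^w=o(1)$. So a.a.s.\ the common neighbourhood of every $k$-set contains an edge.

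Given a colouring with at most $k$ colours, choose a $k$-set that meets every nonempty class. Both ends of an edge in its common neighbourhood see all the colours used, so this edge is not distinguished. Hence a.a.s.\ $\chi_s(G)>k$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D.~Achlioptas and Y.~Peres, The threshold for random $k$-SAT is $2^k\log2-O(k)$, \emph{J. Amer. Math. Soc.} \textbf{17} (2004), 947--973.

\bibitem{AA} A.~Ahadi and S.~Alipour, Multiset colorings of random graphs across density regimes, preprint (2026), arXiv:2609.23362.

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BMP} B.~Bollob\'as, D.~Mitsche and P.~Pra\l{}at, Metric dimension for random graphs, \emph{Electron. J. Combin.} \textbf{20}(4) (2013), P1.

\bibitem{CORZ} G.~Chartrand, F.~Okamoto, C.~W.~Rasmussen and P.~Zhang, The set chromatic number of a graph, \emph{Discuss. Math. Graph Theory} \textbf{29} (2009), 545--561.

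\bibitem{DMP} A.~Dudek, D.~Mitsche and P.~Pra\l{}at, The set chromatic number of random graphs, \emph{Discrete Appl. Math.} \textbf{215} (2016), 61--70; arXiv:1502.01295.

\bibitem{FMMRS} A.~Frieze, R.~Martin, J.~Moncel, M.~Ruszink\'o and C.~Smyth, Codes identifying sets of vertices in random networks, \emph{Discrete Math.} \textbf{307} (2007), 1094--1107.

\bibitem{Janson} S.~Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} \textbf{13} (1998), 467--483.

\bibitem{JLR} S.~Janson, T.~\L{}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{L1} T.~\L{}uczak, The chromatic number of random graphs, \emph{Combinatorica} \textbf{11} (1991), 45--54.

\bibitem{L2} T.~\L{}uczak, A note on the sharp concentration of the chromatic number of random graphs, \emph{Combinatorica} \textbf{11} (1991), 295--297.

\bibitem{SY} J.-S.~Sereni and Z.~B.~Yilma, A tight bound on the set chromatic number, \emph{Discuss. Math. Graph Theory} \textbf{33} (2013), 461--465.

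\bibitem{Suen} W.~C.~S.~Suen, A correlation inequality and a Poisson limit theorem for nonoverlapping balanced subgraphs of a random graph, \emph{Random Structures Algorithms} \textbf{1} (1990), 231--242.

\bibitem{WE} C.~Wei and S.~Ermon, General bounds on satisfiability thresholds for random CSPs via Fourier analysis, arXiv:1701.06258 (2017).

\end{thebibliography}

\end{document}
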